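\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\,\mathrm{Tr}\,}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\p}{\partial}

\begin{document}

\title{\textbf{Boundary central charges from the entanglement\\ entropy of a tilted surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In a four-dimensional boundary conformal field theory, an entangling surface that ends on the boundary contributes three functions of the tilt angle to the logarithmic term in the entropy. We compute all three through second order in the tilt for an arbitrary theory. They are fixed by the two boundary charges of the conformal anomaly, that is, by the two- and three-point functions of the displacement operator. For an orthogonal surface this replaces an earlier empirical relation between the charges, and it halves the coefficient previously reported for the ${\cal N}=4$ multiplet. We also obtain the three functions holographically, at any angle and any brane tension, including the back-reaction of the boundary curvature. The two calculations agree term by term. At third order the holographic answer is no longer linear in the anomaly charges. In three dimensions our method shows that the boundary corner coefficient is $\pi^2C_D/16$ in every theory, and it explains the anomalous values $3/128$ and $-1/128$ inferred for lattice scalars.
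\end{abstract}

\newpage

\section{Introduction}

The logarithmic term in the entanglement entropy of a four-dimensional conformal field theory is determined by the conformal anomaly, provided the entangling surface $\Sigma$ is closed \cite{Solo}. If spacetime has a boundary $\p\CM$, the anomaly contains two more charges \cite{HHJ15,Fur15,Solo15}, and $\Sigma$ may end on a curve $\CP\subset\p\CM$. The entropy then acquires terms localized on $\CP$. It is natural to ask whether these terms are also determined by the anomaly.

Fursaev \cite{Fur13} identified two conformal invariants on $\CP$, with charges $d$ and $e$. He computed $d$ for free fields and left $e$ open. Faraji Astaneh, Berthiere, Fursaev and Solodukhin \cite{ABFS} noted that a third invariant is allowed when $\Sigma$ is tilted, and that all coefficients may depend on the tilt. For orthogonal $\Sigma$ they obtained $d=10(N_c^2-1)$ for the free ${\cal N}=4$ $SU(N_c)$ multiplet and reproduced this value holographically. They also observed that their free-field values obey $d=\frac12a-7b+\frac{15}{2}c$, where $a,b,c$ are anomaly charges.

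Since then the two boundary charges have been identified with the two- and three-point coefficients of the displacement operator \cite{HH,HHJ17}. Takayanagi's holographic model \cite{Tak} has also been solved for a curved boundary, where the bulk metric necessarily back-reacts \cite{MC,SST}. To our knowledge these developments have not been used to determine the terms on $\CP$.

More is known in three dimensions, where the logarithmic term is a single function of the angle. Seminara, Sisti and Tonni \cite{SST} found in holography that its curvature at the right angle is proportional to a boundary charge. Lattice calculations \cite{Ber,BWK} indicate that this relation fails for a Dirichlet or a Neumann scalar but holds for their average. Results valid for any theory exist in two neighbouring problems: shape deformations without a boundary \cite{FLP}, and a nearly symmetric interval across a two-dimensional interface \cite{GKOW}. Both are second variations of the entropy and are fixed by a two-point coefficient.

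In this paper we compute the terms on $\CP$ for an arbitrary boundary conformal field theory (BCFT), through second order in the tilt. This requires a third variation of the entropy, and the three-point function enters. The answer is eq.~(\ref{main}). We then compute the same terms holographically at finite angle, eq.~(\ref{holo}). The second calculation is independent of the first and tests every coefficient in it.

Section 2 contains the field theory derivation, its three-dimensional counterpart and the comparison with free fields. Section 3 contains the holographic calculation. One integral is evaluated in the Appendix. We denote the spacetime dimension by $n$, keeping $d$ for the charge. The normal $N$ to the boundary points outward, and the charges are normalized as in \cite{ABFS}.

\section{Calculation in field theory}

\subsection{General structure of the logarithmic term}

In four dimensions the integrated anomaly is
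\begin{align}
\int\la T\ra={}&-\frac{a}{180}\chi[\CM]+\frac{b}{1920\pi^2}\int_{\CM}\Tr W^2\nonumber\\
&-\frac{b_\p}{240\pi^2}\int_{\p\CM}W^{\mu\nu\rho\sigma}N_\mu N_\sigma\hat k_{\nu\rho}
+\frac{c}{280\pi^2}\int_{\p\CM}\Tr\hat k^3 .
\end{align}
Here $k_{\mu\nu}$ is the extrinsic curvature of $\p\CM$, and a hat denotes the traceless part. For free fields $b_\p=b$, but in general $b_\p$ is independent of $b$ \cite{HH}.

The displacement operator is the pressure on the boundary, $D=T_{NN}|_{\p\CM}$. On a plane boundary
\begin{equation}
\la D(x_1)D(x_2)\ra=\frac{C_D}{|x_{12}|^{2n}},\qquad
\la D(x_1)D(x_2)D(x_3)\ra=\frac{C_3}{|x_{12}|^n|x_{13}|^n|x_{23}|^n}.
\end{equation}
For $n=4$ the results of \cite{HH,HHJ17} read
\begin{equation}
b_\p=2\pi^4C_D,\qquad c=\pi^6C_3 .\label{charges}
\end{equation}
The mixed correlator with the stress tensor is fixed by symmetry \cite{MO}:
\begin{equation}
\la T_{\mu\nu}(x)D(x_0)\ra=\frac{nC_D}{n-1}\,\frac{X_\mu X_\nu-g_{\mu\nu}/n}{(\Delta^2)^n},
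\qquad X_\mu=N_\mu-\frac{2(N\cdot\Delta)\Delta_\mu}{\Delta^2},\label{TD}
\end{equation}
where $\Delta=x-x_0$.

Let $\Sigma$ lie in a time-symmetric slice. At a point of $\CP$ choose an orthonormal frame with $e_\tau$ along Euclidean time, $e_w$ along $\CP$ and $e_z=-N$. The tilt $\alpha$ is defined by saying that $\Sigma$ leaves $\CP$ in the direction $\sin\alpha\,e_y+\cos\alpha\,e_z$. The spatial normal of $\Sigma$ is $p=\cos\alpha\,e_y-\sin\alpha\,e_z$. Its extrinsic curvature $\kappa_{\mu\nu}$ is the tangential part of $\nabla_\mu p_\nu$.

A Weyl-invariant integral over $\CP$ is linear in $\hat k$ and $\hat\kappa$ \cite{Fur13}. Components with one $\tau$ index vanish by time symmetry. Those with one $w$ index are excluded by a rotation through $\pi$ in the $(\tau,w)$ plane. Three components remain, so the coefficient of $\ln\epsilon$ in the entropy is
\begin{align}
s_{log}={}&\frac{a}{720\pi}\Big[\int_\Sigma R_\Sigma+2\int_\CP k_p\Big]
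-\frac{b}{240\pi}\int_\Sigma\big[W_{ijij}-\Tr\hat\kappa^2\big]\nonumber\\
&+\int_\CP\Big[F_0(\alpha)\,\hat k_{ww}+F_1(\alpha)\,\hat\kappa_{ww}+F_2(\alpha)\,(k_{yy}-k_{\tau\tau})\Big].\label{slog}
\end{align}
Here $k_p$ is the geodesic curvature of $\CP$ in $\Sigma$, and $W_{ijij}$ is the Weyl tensor projected on the normal plane of $\Sigma$. The functions $F_0,F_2$ are even and $F_1$ is odd. The charges of \cite{ABFS} are $d=-40\pi F_0(0)$ and $e=-\pi F_1'(0)$.

We work in conformal perturbation theory, with the usual assumptions.
\begin{itemize}
\item[(i)] The logarithmic term is local and Weyl invariant, as already used in (\ref{slog}).
\item[(ii)] For a plane $\Sigma$ orthogonal to a plane boundary, the modular Hamiltonian is $2\pi$ times the boost charge of the traceless stress tensor. This specifies which entropy $S$ we mean. Other regularizations may add an operator on $\Sigma$; the free scalar is an example, treated in Section \ref{scalar}.
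\item[(iii)] The entropy can be expanded in deformations of the boundary. Products of $D$ are renormalized covariantly on the boundary, and the regulator at $\Sigma$ is removed order by order.
\end{itemize}

\subsection{Response to a deformation of the boundary}

Take $\Sigma$ and $\p\CM$ to be planes meeting at tilt $\alpha$, and move the boundary from $z=0$ to $z=f(x)$. This adds $\int fD$ to the Euclidean action. The first law of entanglement, in the form used in \cite{RS}, gives
\begin{equation}
\delta S=-\int d^{n-1}x\,f(x)\,\Pi(x),\qquad \Pi(x)=\la K\,D(x)\ra ,\label{first}
\end{equation}
where $K$ is the modular Hamiltonian. Equivalently, $-\Pi$ is the derivative of $\la D\ra$ with respect to the replica number. It is therefore smooth away from $\CP$. In polar coordinates $y=\rho\cos\phi$, $\tau=\rho\sin\phi$, scale invariance gives, for the part even in $\tau$,
\begin{equation}
\Pi=\rho^{-n}\sum_{l\ge0}\Pi_l(\alpha)\cos l\phi .
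\end{equation}
We now show that for $n=4$, at any angle,
\begin{equation}
F_0=-\frac{3\pi}{2}\Pi_0,\qquad F_1=\pi\Pi_1,\qquad F_2=\frac\pi4\Pi_2 .\label{FP}
\end{equation}

First take $f=\frac12(k_{yy}y^2+k_{\tau\tau}\tau^2)$, switched off smoothly at $\rho\sim L$. The surface $\Sigma$ stays flat, and $\hat k_{ww}=-\frac13(k_{yy}+k_{\tau\tau})$. The logarithm in (\ref{first}) is
\begin{equation}
\delta S=\int dw\Big[\frac\pi2\Pi_0\,(k_{yy}+k_{\tau\tau})+\frac\pi4\Pi_2\,(k_{yy}-k_{\tau\tau})\Big]\ln\frac{\epsilon}{L}.
\end{equation}
Contact terms at $\CP$ cannot change this coefficient. On dimensional grounds $\epsilon$ enters through $\epsilon/L$, and the dependence on $L$ comes from $\rho\gg\epsilon$. This gives $F_0$ and $F_2$.

Next displace $\Sigma$ along $p$ by $h(r)$, where $r$ is the distance from $\CP$. By scaling, $\delta S=g(\alpha)\int dw\,dr\,h/r^3$ for some function $g$. To find it, let $R^2=\tau^2+y^2+z^2$. Flat space is conformal to $H^2\times S^2$, with metric $(dR^2+dw^2)/R^2$ on $H^2$, and the isometries of $H^2$ preserve both planes.

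Apply the diffeomorphism $\omega(R)(z\p_y-y\p_z)$, with $\omega$ of compact support in $R>0$. It produces $h=r\omega$, $f=-y\omega$, and a metric variation with one index on $H^2$ and one on $S^2$. The response to this metric variation would be an invariant vector field on $H^2$, so it vanishes. Invariance of $S$ then gives $g=-\pi\Pi_1$. A surface with curvature $\hat\kappa_{ww}$ is obtained from $h=\hat\kappa_{ww}r^2$, and this gives $F_1=\pi\Pi_1$.

For $n=3$, $\CP$ is a point and the logarithmic term is a function $s_{log}(\alpha)$. The choice $f=y\,\delta\alpha$ in (\ref{first}) gives
\begin{equation}
s_{log}'(\alpha)=\pi\Pi_1(\alpha).\label{3dP}
\end{equation}

\subsection{Modular Hamiltonian for a tilted boundary}

Rotate the configuration so that $\Sigma$ is the plane $x^\pm\equiv y\pm t=0$. The boundary is then
\begin{equation}
z=f=\tfrac12(\lambda_-x^++\lambda_+x^-),
\end{equation}
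with $\lambda_\pm=\tan\alpha$. It is convenient to treat $\lambda_+$ and $\lambda_-$ as independent. In the wedge $x^\pm=\rho e^{\pm\eta}$ one has $f=\frac12\rho(g_++g_-)$ with $g_\pm=\lambda_\pm e^{\mp\eta}$. Evolution in the rapidity $\eta$ is generated by
\begin{equation}
H(\eta)=H_0+(g_++g_-)V+O(g^2),\qquad V=\frac12\int d^{n-3}w\int_0^\infty d\rho\,\rho^2D ,
\end{equation}
where $H_0$ is the boost charge of the untilted problem. The Hamiltonian depends on $\eta$ only through $g_\pm$.

The reduced density matrix on the slice $\eta$ is proportional to the evolution operator from $\eta$ to $\eta-2\pi i$. Since $H$ is periodic in imaginary rapidity, we can take its logarithm by the Floquet method used for periodically driven systems \cite{EA}. (A different expansion for states prepared by Euclidean sources is given in \cite{BP}.) We look for a constant operator $H_F$ and a periodic $U=e^{i\Theta}$ such that
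\begin{equation}
H=UH_FU^{-1}+i\dot UU^{-1},\qquad
\Theta=g_+\Theta_++g_-\Theta_-+g_+^2\Theta_{++}+g_-^2\Theta_{--}+O(g^3).\label{floq}
\end{equation}
At order $g_\pm^j$ the unknown coefficient in $\Theta$ is acted on by $\pm j-i\,\mathrm{ad}H_0$. This is invertible because $\mathrm{ad}H_0$ has real spectrum. The product $g_+g_-$ is independent of $\eta$, so the equation at that order is solved by the choice of $H_F$. With $V(s)=e^{iH_0s}Ve^{-iH_0s}$, the first-order solution is
\begin{equation}
\Theta_+=\int_0^\infty ds\,e^{-s}V(s),\qquad \Theta_-=-\int_{-\infty}^0ds\,e^{s}V(s).
\end{equation}
Evolution through one period is $Ue^{-2\pi H_F}U^{-1}$. Up to a constant, $K=2\pi(H-i\dot UU^{-1})$, and so
\begin{equation}
\frac{K}{2\pi}=H-g_+\Theta_++g_-\Theta_-+ig_+g_-[\Theta_+,\Theta_-]
-2g_+^2\Theta_{++}+2g_-^2\Theta_{--}+O(g^3).\label{K1}
\end{equation}

We now pass to the Heisenberg picture, in which $K$ does not depend on $\eta$. Let $V_s$ be the Heisenberg operator $V$ at rapidity $s$. The operator $V(s-\eta)$ on the slice $\eta$ becomes
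\begin{equation}
V_s-i\int_s^\eta ds'\,(\lambda_+e^{-s'}+\lambda_-e^{s'})\,[V_s,V_{s'}]+O(\lambda^2).
\end{equation}
At order $\lambda_+\lambda_-$ the second, third and fourth terms of (\ref{K1}) all produce the integrand $ie^{s-s'}[V_s,V_{s'}]$. Their integration regions are $\eta<s<s'$, $s<s'<\eta$ and $s<\eta<s'$. These regions join, and we obtain
\begin{align}
\frac{K}{2\pi}={}&H(\eta)-\lambda_-\int_{-\infty}^\eta ds\,e^sV_s-\lambda_+\int_\eta^\infty ds\,e^{-s}V_s\nonumber\\
&+i\lambda_+\lambda_-\iint_{s<s'}ds\,ds'\,e^{s-s'}[V_s,V_{s'}]+O(g_+^2,g_-^2).\label{K2}
\end{align}

We insert $D$ in the opposite wedge, at $x_0^\pm=-1$, $w=0$. Other positions follow by boosts, dilatations and analytic continuation. We keep the orders $1,\lambda_\pm,\lambda_+\lambda_-,\lambda_+^2$ and send $\eta\to+\infty$. The third term of (\ref{K2}) and the $O(g_+^2)$ terms then drop out. The order $\lambda_-^2$ follows from the mirror calculation with $\eta\to-\infty$, which exchanges $\lambda_+$ and $\lambda_-$.

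The operator $H(\eta)$ is the flux of the boost current through the slice, up to operators on the edge where the slice meets the boundary. Among the edge operators only $V_\eta$ and its $\eta$-derivatives correlate with $D(x_0)$. For $n=4$,
\begin{equation}
\la V_\eta D(x_0)\ra=\frac{5\pi C_D}{32}\int_0^\infty\frac{\rho^2d\rho}{(1+2\rho\cosh\eta+\rho^2)^{7/2}}
=\frac{\pi C_D}{48(1+\cosh\eta)^3},\label{VD}
\end{equation}
and for $n=3$ the decay is also $e^{-3\eta}$. At the orders kept, the coefficients of the edge operators grow at most as $e^\eta$, so they do not contribute. The first term of (\ref{K2}) therefore becomes an integral over the future horizon $x^-=0$:
\begin{equation}
\Pi_H=2\pi\int_0^\infty dx^+\,x^+\int_{z>f}dz\,d^{n-3}w\;\la T_{++}D(x_0)\ra .
\end{equation}
For $\lambda_-=0$ this is the whole answer, as expected from the null-plane modular Hamiltonian of \cite{FLPW,CTT}.

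Set $\zeta=z-f$ and $\bar\zeta=\zeta+\lambda_+/2$. Equation (\ref{TD}) gives
\begin{align}
\Pi_H&=\frac{2\pi nC_D}{(n-1)(1+\lambda_+\lambda_-)}\int_0^\infty dx^+x^+\int_0^\infty d\zeta\int d^{n-3}w\,
\frac{(\zeta/\Delta^2+\lambda_-/2)^2}{(\Delta^2)^n},\label{PH}\\
\Delta^2&=(1+\lambda_-\bar\zeta)(x^++1)+w^2+\bar\zeta^2+O(\lambda_-^2).\nonumber
\end{align}

\subsection{Calculation in three dimensions}

For $n=3$ and $\lambda_-=0$, eq.~(\ref{PH}) is
\begin{equation}
\Pi=\frac{\pi C_D}{4}\int_0^\infty\frac{\zeta^2d\zeta}{(1+\bar\zeta^2)^3}
=\frac{\pi^2C_D}{64}-\frac{\pi C_D}{16}\lambda_++O(\lambda_+^2).
\end{equation}
The term linear in $\lambda_-$ has the same coefficient. A general Euclidean position is reached by the substitution $\lambda_\pm\to-e^{\pm i\phi}\tan\alpha$. Hence $\Pi_1=\pi C_D\alpha/8$ to leading order, and (\ref{3dP}) gives
\begin{equation}
s_{log}(\alpha)=s_{log}(0)+\sigma\alpha^2+O(\alpha^4),\qquad \sigma=\frac{\pi^2}{16}C_D .\label{sigma}
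\end{equation}
Near a curved boundary $\la T_{ij}\ra=A_T\hat k_{ij}/z^2$, with $A_T=-\pi C_D/16$ \cite{MC,HHJ17}. Thus $\sigma=-\pi A_T$. This is the relation found in holography in \cite{SST}, now derived for any BCFT. For a Dirac fermion $C_D=1/(4\pi^2)$, so $\sigma=1/64$, as conjectured in \cite{BWK}.

\subsection{Calculation in four dimensions}

There are three contributions to $\Pi$. We begin with (\ref{PH}). To first order in $\lambda_-$, the integral over $x^+$ gives
\begin{equation}
\frac{\zeta^2}{20Q^4}+\lambda_-\Big[\frac{\zeta}{12Q^3}-\frac{\zeta^2\bar\zeta}{10Q^4}-\frac{\zeta^2\bar\zeta}{5Q^5}\Big],
\qquad Q=M+w^2,\quad M=1+\bar\zeta^2 .
\end{equation}
We integrate over $w$, and integrate the last two terms by parts in $\zeta$:
\begin{align}
\Pi_H&=\frac{8\pi^2C_D}{3(1+\lambda_+\lambda_-)}\int_0^\infty d\zeta
\Big[\frac{\zeta^2}{64M^{7/2}}+\lambda_-\zeta\Big(\frac{3}{160M^{5/2}}-\frac{1}{64M^{7/2}}\Big)\Big]\nonumber\\
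&=\bar\Pi\Big[1-\tfrac32\lambda_++\lambda_+^2+\tfrac32\lambda_--2\lambda_+\lambda_-+\dots\Big],
\qquad \bar\Pi=\frac{\pi^2C_D}{180}.\label{c1}
\end{align}
By (\ref{VD}), the second term of (\ref{K2}) contributes
\begin{equation}
-2\pi\lambda_-\int_{-\infty}^\infty ds\,e^s\la V_sD(x_0)\ra=-3\bar\Pi\lambda_- .\label{c2}
\end{equation}
It has no $\lambda_+\lambda_-$ part, because distances on the tilted plane change only at second order in $\lambda$. The commutator term is evaluated in the Appendix and contributes
\begin{equation}
\frac{\pi^4C_3}{140}\lambda_+\lambda_- .\label{c3}
\end{equation}
In the sum, $\lambda_+$ and $\lambda_-$ both have the coefficient $-\frac32\bar\Pi$. This is a check, since the calculation on the future horizon treats them differently.

The proper distance of $x_0$ from $\CP$ is given by $\rho^2=1+\frac14(\lambda_++\lambda_-)^2$. Restoring the $\lambda_-^2$ term, we have
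\begin{equation}
\rho^4\Pi=\bar\Pi\Big[1-\tfrac32(\lambda_++\lambda_-)+\tfrac32(\lambda_+^2+\lambda_-^2)-\lambda_+\lambda_-\Big]
+\frac{\pi^4C_3}{140}\lambda_+\lambda_-+O(\lambda^3).
\end{equation}
Now substitute $\lambda_\pm\to-e^{\pm i\phi}\tan\alpha$. The proper and coordinate angles differ by $O(\alpha^2)$, which affects only the third order. Through second order,
\begin{equation}
\Pi_0=\bar\Pi(1-\alpha^2)+\frac{\pi^4C_3}{140}\alpha^2,\qquad \Pi_1=3\bar\Pi\alpha,\qquad \Pi_2=3\bar\Pi\alpha^2 .
\end{equation}
With (\ref{FP}) and (\ref{charges}) we arrive at the central result of the paper:
\begin{equation}
\boxed{\begin{aligned}
F_0&=-\frac{b_\p}{240\pi}(1-\alpha^2)-\frac{3c}{280\pi}\,\alpha^2+O(\alpha^4),\\
F_1&=\frac{b_\p}{120\pi}\,\alpha+O(\alpha^3),\qquad
F_2=\frac{b_\p}{480\pi}\,\alpha^2+O(\alpha^4).
\end{aligned}}\label{main}
\end{equation}

\subsection{Relation between the charges}

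The two charges introduced in \cite{Fur13} are therefore
\begin{equation}
d=\frac{b_\p}{6}=\frac{\pi^4}{3}C_D,\qquad e=-\frac{d}{20}.\label{de}
\end{equation}
Reflection positivity gives $d\ge0$. Neither $a$ nor $c$ enters $d$. The charge $c$ appears only when the surface is tilted, and it can be read off from the entropy:
\begin{equation}
c=-\frac{140\pi}{3}\big[F_0''(0)+2F_0(0)\big].
\end{equation}
The third invariant is present whenever $C_D\neq0$. Equation (\ref{de}) differs from the scalar and gauge entries tabulated in \cite{ABFS}, on which the empirical relation was based. We now account for both differences.

\subsection{Scalar field}\label{scalar}

The heat kernel and lattice calculations for a free scalar use the canonical stress tensor. Its boost charge differs from the conformal one by a term on $\Sigma$, and the entropies are related by \cite{LLPS,HN,FS}
\begin{equation}
S_{can}=S+2\pi\xi\int_\Sigma\la\varphi^2\ra,\qquad \xi=\frac{n-2}{4(n-1)} .\label{wald}
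\end{equation}
Below, the upper sign refers to the Dirichlet condition and the lower sign to the conformal Robin condition.

For $n=3$ one has $\la\varphi^2\ra=\mp1/(8\pi z)$, so (\ref{wald}) adds $\pm1/(32\cos\alpha)$ to $s_{log}$. At $\alpha=0$ this is the shift found in \cite{FS}. With $C_D=1/(8\pi^2)$, eq.~(\ref{sigma}) gives
\begin{equation}
\sigma_{can}=\frac1{128}\pm\frac1{64}=\frac{3}{128},\ -\frac1{128}.
\end{equation}
These are the values inferred from lattice data in \cite{Ber,BWK}.

For $n=4$ one has $\la\varphi^2\ra=\mp(1+kz/3+\dots)/(16\pi^2z^2)$, where $z$ is the distance to the boundary. The coefficient of $k$ is fixed by Weyl covariance. In terms of the geodesic distance $r$ from $\CP$ within $\Sigma$, the area element is $(1-k_pr)\,dr\,dw$, and
\begin{equation}
z=r\cos\alpha+\tfrac12r^2(\kappa_{rr}\sin\alpha-k_{yy}\sin^2\alpha),\qquad
k_{ww}=k_p\cos\alpha+\kappa_{ww}\sin\alpha .
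\end{equation}
Collecting the terms of order $1/r$ gives
\begin{equation}
s_{log}^{can}-s_{log}=\mp\frac{1}{48\pi}\int_\CP
\frac{\hat k_{ww}-\sin^2\!\alpha\,\hat k_{yy}-2\sin\alpha\,\hat\kappa_{ww}}{\cos^3\alpha}.\label{shift}
\end{equation}
Hence $d_{can}=\frac16\pm\frac56$. This equals $1$ and $-\frac23$, the two heat kernel values of \cite{Fur13,ABFS}.

\subsection{Spinor and gauge fields}

The heat kernel calculations of \cite{Fur13,ABFS} concern a flat disk orthogonal to a cylindrical boundary. For this geometry (\ref{slog}) and (\ref{de}) give
\begin{equation}
s_{log}=\frac{a-6d}{360\pi}\int_\CP k_p=\frac{a-b_\p}{360\pi}\int_\CP k_p .\label{cyl}
\end{equation}
For the Dirac field this agrees directly with the heat kernel result.

For the gauge field there are two entropies, with and without the contact term. This term is the contribution of edge modes and has the form of a scalar determinant on $\Sigma$ \cite{DW}. It changes the coefficient of the Euler number. For a sphere, $s_{log}=31/45$ with the contact term and $16/45$ without it \cite{Dow,CH,DW}. These values correspond to $a=62$ and $a=32$ in (\ref{slog}).

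Ref.~\cite{Fur13} includes the contact term and finds $a-6d=50$. Ref.~\cite{ABFS} omits it and finds $a-6d=20$. Both results give $d=2$, as (\ref{de}) requires. The value $d=7$ of \cite{ABFS} comes from combining the second result with $a=62$. Table \ref{tab} shows that all five heat kernel results are reproduced.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Theory & $a$ & $b_\p$ & $a-b_\p$ & eq.~(\ref{shift}) & heat kernel\\ \hline
scalar, Dirichlet & 1 & 1 & 0 & $-5$ & $-5$\\ \hline
scalar, Robin & 1 & 1 & 0 & $5$ & $5$\\ \hline
Dirac spinor & 11 & 6 & 5 & & 5\\ \hline
gauge, with contact term & 62 & 12 & 50 & & 50\\ \hline
gauge, without contact term & 32 & 12 & 20 & & 20\\ \hline
\end{tabular}
\end{center}
\caption{The last three columns are coefficients of $\frac{1}{360\pi}\int_\CP k_p$ for a disk in a cylinder. The heat kernel values are from \cite{Fur13,ABFS}.}
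\label{tab}
\end{table}

\subsection{${\cal N}=4$ supermultiplet}

Boundary conditions that preserve half of the supersymmetry are Dirichlet for three scalars and Robin for the other three \cite{GW}. The shifts (\ref{shift}) then cancel. The free multiplet has $b_\p=30(N_c^2-1)$ and $c=\frac{70}{3}(N_c^2-1)$ \cite{ABFS}. The second line of (\ref{slog}) becomes
\begin{equation}
\frac{N_c^2-1}{8\pi}\int_\CP\Big[-(1+\alpha^2)\,\hat k_{ww}+2\alpha\,\hat\kappa_{ww}
+\frac{\alpha^2}{2}(k_{yy}-k_{\tau\tau})+O(\alpha^3)\Big].\label{sym}
\end{equation}
In particular $d=5(N_c^2-1)$. Since (\ref{main}) does not assume weak coupling, it can also be combined with recent results on displacement correlators for supersymmetric boundaries of the interacting theory \cite{N4}.

\section{Holographic calculation}

\subsection{General prescription}

We use Takayanagi's model \cite{Tak}. The bulk is five-dimensional Einstein gravity with unit AdS radius. It ends on a brane of tension $T=3\tanh m$, on which the full tensor condition $K_{ab}=(K-T)h_{ab}$ is imposed. The entropy is $A/4G$, where $A$ is the area of the minimal surface anchored on $\Sigma$ \cite{RT}. The surface is free to end on the brane, and so meets it orthogonally. We write
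\begin{equation}
N_c^2=\frac{\pi}{2G},\qquad \gamma=\tanh m,\qquad \beta=\frac{1}{2(1+\gamma)} .
\end{equation}

\subsection{Form of the AdS metric}

By locality and Weyl invariance it is enough to take $k_{ij}$ constant, diagonal and traceless, with $i,j\in\{\tau,y,w\}$. To first order in $k_{ij}$, the Einstein equations and the brane condition are solved by \cite{MC}
\begin{equation}
ds^2=\frac{dZ^2+dz^2+(\delta_{ij}-2\Phi k_{ij})dx^idx^j}{Z^2},\qquad
\Phi=z+\beta\,\frac{(\varrho-z)^2}{\varrho},\label{metric}
\end{equation}
where $\varrho=\sqrt{z^2+Z^2}$. The brane lies at $z=-Z\sinh m$, so our $m$ has the opposite sign to that of \cite{ABFS}. The boundary charges of this model were also computed in \cite{MC}. In our normalization they are
\begin{equation}
b_\p=60\beta N_c^2,\qquad c=35\Big(2\beta-\frac13\Big)N_c^2 .\label{holch}
\end{equation}

\subsection{Calculation at an arbitrary angle}

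First let $k_{ij}=0$, and take $\Sigma$ to be the half-plane $\tau=0$, $y=z\tan\alpha$. Write $(y,z,Z)=R\,\mathbf u$, with $\mathbf u$ a unit vector. The slice $\tau=0$ is a warped product of $H^2$ with a part of the unit sphere. The minimal surface is $H^2$ times a curve $\mathbf u(\ell)$, where $\ell$ is the arc length on the sphere. Its area is
\begin{equation}
A=\int\frac{dw\,dR}{R^2}\int\frac{d\ell}{u_Z^3}.
\end{equation}
Rotational symmetry in the $(y,z)$ plane gives a first integral $J$:
\begin{equation}
u_zu_y'-u_yu_z'=Ju_Z^3,\qquad u_Z'^{\,2}=1-u_Z^2-J^2u_Z^6 .\label{curve}
\end{equation}
The curve starts at $(\sin\alpha,\cos\alpha,0)$. It must end orthogonally on the great circle $u_z+u_Z\sinh m=0$, and this fixes $J(\alpha)$. The unit normal of the surface in the flat metric has $y$-component $\nu=u_zu_Z'-u_Zu_z'$.

\medskip\noindent{\it Curvature of $\Sigma$.}
Displace $\Sigma$ by $h=\hat\kappa_{ww}r^2$, where $r=\sqrt{y^2+z^2}$. The first variation of the area is a boundary term at $Z=\epsilon$. Since $J$ is the momentum conjugate to the azimuth, this term is $\delta A=-J\int dw\,dr\,h/r^3$. Therefore $4GF_1=J$.

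\medskip\noindent{\it Curvature of the boundary.}
Now turn on $k_{ij}$, keeping $\Sigma$ at $y=z\tan\alpha$ in the coordinates (\ref{metric}). The surface is extremal and the brane does not move, so only the change of the metric contributes:
\begin{equation}
\delta A=\int dw\int\frac{dr}{r}\int\frac{d\ell}{u_Z^3}\,\Phi(u_z,u_Z)\,\big(k_{\tau\tau}+\nu^2k_{yy}\big).
\end{equation}
We integrate over $Z>\epsilon$ and $r<L$. The outer cut must be made at fixed $r$, not at fixed $R$. With this choice the Fefferman--Graham expansion in the region $r>L$ gives the integrals over $\Sigma$ in (\ref{slog}), with no extra logarithm at the cut.

The $\ell$-integral then starts at $Z/r=\delta$, with $\delta=\epsilon/r$. Its only divergence is quadratic, and we define the finite parts
\begin{equation}
I_1=\lim_{\delta\to0}\Big[\int_\delta\frac{\Phi\,d\ell}{u_Z^3}-\frac{\cos\alpha}{2\delta^2}\Big],\qquad
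I_2=\lim_{\delta\to0}\Big[\int_\delta\frac{\nu^2\Phi\,d\ell}{u_Z^3}-\frac{\cos^3\alpha}{2\delta^2}\Big].
\end{equation}
The logarithmic term is
\begin{equation}
4G\,s_{log}=-\int dw\,(I_1k_{\tau\tau}+I_2k_{yy}).\label{Alog}
\end{equation}

To compare with (\ref{slog}) we need the curvatures of $\Sigma$. The metric at $Z=0$ is flat to this order, with Cartesian coordinates $x^i-zk^i{}_jx^j$ and $z+\frac12k_{ij}x^ix^j$. In these coordinates $\Sigma$ is displaced along $p$ by
\begin{equation}
h=-\tfrac12\sin\alpha\,\big[(1+\cos^2\alpha)\,k_{yy}r^2+k_{ww}w^2\big].
\end{equation}
It follows that
\begin{equation}
\hat\kappa_{ww}=\tfrac12\sin\alpha\,\big[k_{ww}-(1+\cos^2\alpha)k_{yy}\big],\qquad k_p=k_{ww}\cos\alpha .
\end{equation}
The bulk charge is $a=90N_c^2$, so the Euler term contributes $\frac12\int k_p$ to $4Gs_{log}$. We use $k_{ww}=-k_{yy}-k_{\tau\tau}$ and match the coefficients of $k_{\tau\tau}$ and $k_{yy}$ in (\ref{slog}) and (\ref{Alog}). This gives
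\begin{equation}
\boxed{\begin{aligned}
4GF_0&=\tfrac12(I_1+I_2)-\tfrac12\cos\alpha-\tfrac14J\sin\alpha\,(3+\cos^2\alpha),\\
4GF_1&=J,\\
4GF_2&=\tfrac12(I_1-I_2)+\tfrac14J\sin\alpha\,(1+\cos^2\alpha).
\end{aligned}}\label{holo}
\end{equation}
Together with (\ref{curve}), this determines the complete logarithmic term by quadratures, for any angle and tension.

\subsection{Comparison with field theory}

For small $\alpha$ describe the surface as a graph $y=Y(z,Z)$, and let ${\cal W}=\sqrt{1+(\p Y)^2}=1/\nu$. The function $Y$ obeys $\p\cdot(Z^{-3}\p Y/{\cal W})=0$, with a Neumann condition on the brane. Put $z=\varrho\cos\theta$ and $Z=\varrho\sin\theta$. The brane is at $\cos\theta_*=-\gamma$, and $\Phi=\varrho\,\psi(\theta)$ with
\begin{equation}
\psi=\cos\theta+\beta(1-\cos\theta)^2,\qquad
\Big(\frac{\psi'}{\sin^3\theta}\Big)'=\frac{2\psi}{\sin^3\theta},\qquad \psi'(\theta_*)=0 .\label{psi}
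\end{equation}
The last two relations are also the linearized equation and boundary condition for $Y$. Hence $Y=\alpha\Phi+O(\alpha^3)$.

Near $Z=0$, eq.~(\ref{curve}) implies
\begin{equation}
Y=z\tan\alpha+J\cos^2\!\alpha\,\frac{Z^4}{4z^3}+\dots\label{YJ}
\end{equation}
Since $\Phi=z+\beta Z^4/(4z^3)+\dots$, we find $J=\beta\alpha+O(\alpha^3)$.

The quantities $I_1$ and $I_2$ are the finite parts, with respect to the cut-off on $\tan\theta$, of $\int d\theta\,\psi\,{\cal W}^{\pm1}/\sin^3\theta$. By (\ref{psi}) the integrands we need are total derivatives. Up to $O(\alpha^4)$,
\begin{align}
\tfrac12(I_1+I_2)&=\mathrm{f.p.}\int_0^{\theta_*}\frac{\psi\,d\theta}{\sin^3\theta}
=\mathrm{f.p.}\Big[\frac{\psi'}{2\sin^3\theta}\Big]_0^{\theta_*}=\frac{1-\beta}{2},\\
I_1-I_2&=\alpha^2\,\mathrm{f.p.}\int_0^{\theta_*}\frac{\psi(\psi^2+\psi'^2)}{\sin^3\theta}\,d\theta
=\alpha^2\,\mathrm{f.p.}\Big[\frac{\psi^2\psi'}{2\sin^3\theta}\Big]_0^{\theta_*}=-\frac{\beta\alpha^2}{2}.
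\end{align}
Substituting into (\ref{holo}) gives, through second order,
\begin{equation}
F_0=\frac{N_c^2}{2\pi}\Big[-\frac\beta2+\Big(\frac14-\beta\Big)\alpha^2\Big],\qquad
F_1=\frac{N_c^2}{2\pi}\beta\alpha,\qquad F_2=\frac{N_c^2}{8\pi}\beta\alpha^2 .
\end{equation}
This is exactly (\ref{main}) evaluated on the charges (\ref{holch}). The ratio $c/b_\p$ varies with the tension, so the coefficients of $b_\p$ and $c$ are tested separately. At zero tension $\beta=\frac12$, and the result coincides with the large-$N_c$ limit of the free multiplet (\ref{sym}).

We can also locate the difference from the holographic value of \cite{ABFS}. That calculation keeps the bulk metric locally pure AdS, which means $\Phi=z$, and imposes only the trace of the brane condition. At $\alpha=0$ this gives $I_1=I_2=\frac12(1-\cosh^2m)$, and (\ref{holo}) reproduces their $d=10N_c^2\cosh^2m$. In that metric, however, $\la T_{ij}\ra$ vanishes at first order in $k_{ij}$, whereas a BCFT has $\la T_{ij}\ra\propto b_\p\hat k_{ij}/z^3$ \cite{MC}. Including the back-reaction that carries this stress tensor gives $d=5N_c^2/(1+\tanh m)$.

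\subsection{The third order}

Finally we ask whether (\ref{main}) can be extended by one more order. Write $Y=\varrho(\psi\tan\alpha+\psi_3\tan^3\alpha+\dots)$, where $\psi_3\simeq j\theta^4/4$ at small $\theta$ and $\psi_3'(\theta_*)=0$. Using $\psi''+\psi=3\beta\sin^2\theta$, the minimal surface equation gives
\begin{equation}
\Big(\frac{\psi_3'}{\sin^3\theta}\Big)'-\frac{2\psi_3}{\sin^3\theta}=\frac{3\beta\psi'^2}{\sin\theta}.
\end{equation}
Multiply by $\psi$ and integrate. With $x=\cos\theta$,
\begin{equation}
j=-12\beta^4\int_{-\gamma}^1dx\,(\gamma+x)^2(1+2\gamma x+x^2)=-\frac{4-\gamma}{10}.
\end{equation}
Equation (\ref{YJ}) then gives
\begin{equation}
F_1=\frac{N_c^2}{2\pi}\Big[\beta\alpha+\Big(\frac{4\beta}{3}-\frac12+\frac{1}{20\beta}\Big)\alpha^3+O(\alpha^5)\Big].
\end{equation}
The charges $a,b,b_\p,c$ are all affine functions of $\beta$, and the cubic coefficient is not. No formula linear in the anomaly charges can therefore hold at order $\alpha^3$.

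\section{Conclusions}

Through second order in the tilt, the logarithmic term in the entropy of a four-dimensional BCFT is fixed by the conformal anomaly. The charges $d$ and $e$ are both proportional to $C_D$. The remaining boundary charge $c$ enters at order $\alpha^2$, so both boundary charges can be measured by entanglement. The result agrees with the heat kernel calculations of \cite{Fur13,ABFS} and with holography at every brane tension. The agreement between the free ${\cal N}=4$ multiplet and a tensionless brane, proposed in \cite{ABFS}, survives and extends to tilted surfaces, but with $d=5N_c^2$ on both sides.

In three dimensions the same method gives the boundary corner coefficient for any BCFT. The apparent counterexample of the free scalar is accounted for by the $\varphi^2$ term on the entangling surface.

The general derivation is perturbative in the tilt and rests on assumptions (i)--(iii). The finite-angle result (\ref{holo}) is specific to the holographic model. For free fields in four dimensions, the terms with $\alpha\ne0$ in (\ref{main}) and (\ref{shift}) are predictions that have not been checked by a direct calculation.

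\appendix
\numberwithin{equation}{section}
\section{The commutator term}

The last explicit term of (\ref{K2}) contributes $2\pi i\lambda_+\lambda_-{\cal T}$ to $\Pi$, where
\begin{equation}
{\cal T}=\int d^3x_1\,d^3x_2\;\frac{x_1^+}{2}\,\frac{x_2^-}{2}\;\la[D(x_1),D(x_2)]\,D(x_0)\ra .
\end{equation}
Here $d^3x=\frac12dx^+dx^-dw$. Both points lie in the wedge $x^\pm>0$, with $x_2$ in the future of $x_1$. The commutator vanishes at spacelike separation, so we may integrate over $0<x_2^-<x_1^-$ and over all real $x_2^+$ and $w_2$.

The integral has a power divergence at $x_2=x_1$, but its finite part is unambiguous. A counterterm is a delta function times an operator of dimension five, counting derivatives. To correlate with $D(x_0)$ it would have to consist of $D$ and a single derivative, and no such scalar exists. We may therefore regularize by analytic continuation in the exponent of $x_{12}^2$.

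Let $A=x_1^--x_2^->0$ and $B=x_2^--x_0^->0$. As functions of $v=x_2^+$,
\begin{equation}
x_{12}^2=A(v_1-v),\quad x_{20}^2=B(v-v_0),\qquad
v_1=x_1^++\frac{w_{12}^2}{A},\quad v_0=x_0^+-\frac{w_{20}^2}{B}.
\end{equation}
For the ordering $\la D_2D_1D_0\ra$ both double poles lie above the real axis, and the $v$-integral vanishes. For $\la D_1D_2D_0\ra$ the pole at $v_1$ lies below the axis, so
\begin{equation}
\int dv\,\la[D_1,D_2]D_0\ra=\frac{4\pi i\,C_3}{|x_{10}|^4A^2B^2(v_1-v_0)^3}.
\end{equation}
The difference $v_1-v_0$ is quadratic in $w_2$, with leading coefficient $(A+B)/AB$ and minimum $x_{10}^2/(A+B)$. Therefore
\begin{equation}
\int dv\,dw_2\,\la[D_1,D_2]D_0\ra=\frac{3\pi^2i\,C_3}{2|x_{10}|^9}\,\frac{(A+B)^2}{(AB)^{3/2}}
=-\frac{6\pi^2i\,C_3}{|x_{10}|^9}\,\frac{\p^2\sqrt{AB}}{\p(x_2^-)^2}.
\end{equation}
We multiply by $x_2^-/4$ and integrate by parts in $x_2^-$. The upper end gives only half-integer powers of $A$ and has no finite part. The lower end gives $\sqrt{AB}=\sqrt{x_1^-}$, since $x_0^-=-1$. Thus
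\begin{align}
{\cal T}&=-\frac{3\pi^2i\,C_3}{8}\int_0^\infty dx^+dx^-\int_{-\infty}^\infty dw\,
\frac{x^+\sqrt{x^-}}{[(x^++1)(x^-+1)+w^2]^{9/2}}\nonumber\\
&=-\frac{3\pi^2i\,C_3}{8}\cdot\frac{32}{35}\cdot\frac16\cdot\frac{\pi}{16}=-\frac{i\pi^3C_3}{280}.
\end{align}
The three numerical factors come from the integrals over $w$, $x^+$ and $x^-$. Hence $2\pi i{\cal T}=\pi^4C_3/140$, which is (\ref{c3}).

\end{document}
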